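\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Hb{\mathcal H}
\def\W{\mathcal W}
\def\Gr{\mathcal G}
\def\D{\mathsf D}
\def\ld{\lambda}
\def\gam{\boldsymbol\gamma}
\def\sg{\boldsymbol\sigma}
\def\de{\boldsymbol\delta}
\def\va{{\bf a}}
\def\vb{{\bf b}}
\def\vc{{\bf c}}
\def\e{{\bf e}}
\def\g{{\bf g}}
\def\h{{\bf h}}
\def\p{{\bf p}}
\def\vu{{\bf u}}
\def\vv{{\bf v}}
\def\w{{\bf w}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\zero{{\bf 0}}
\def\one{{\bf 1}}

\begin{document}
\title[Minimal solutions of a system of linear Diophantine equations]
{Geometry of the minimal solutions of a system of linear Diophantine equations}
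\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $m\times n$ integer matrix of rank $m$. A nonzero nonnegative integer solution of $A\x=\zero$ is {\em minimal} if it is not a sum of two such solutions. Cramer's rule attaches to any $m+1$ columns of $A$ an integer kernel vector, called a {\em generator}. For $m=1$, Sissokho showed that the minimal solutions lie in the convex hull of the origin and the generators. We prove this for $m=2$, which settles the two-equation case of the weak Hilbert basis conjecture of Henk, Kuhlmann and Weismantel. For every $m$, we prove the conjecture up to a factor polynomial in $m$ and $\log\Delta$, where $\Delta$ is the largest absolute $m\times m$ minor of $A$. As applications, we obtain the asymptotics of the Davenport constants of squares and discs, and determine those of high-dimensional cubes up to subexponential factors.
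\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Introduction}
Let $A\in\Z^{m\times n}$ have rank $m\geq1$ and columns $\va_1,\ldots,\va_n$, and consider the system
\begin{equation}\label{eq:sys}
A\x=\zero,\qquad \x\in\Z_{\geq0}^n.
\end{equation}
A nonzero solution is {\em minimal} if it is not a sum of two nonzero solutions. The minimal solutions form the {\em Hilbert basis} $\Hb(A)$. We write $\Delta=\Delta(A)$ for the largest absolute value of an $m\times m$ minor of $A$, and $\e_i$ for the $i$th unit vector.

To column indices $i_0,\ldots,i_m$ we attach the {\em generator}
\begin{equation}\label{eq:gen}
\g_{i_0,\ldots,i_m}=\sum_{t=0}^m(-1)^t\det(\va_{i_0},\ldots,\widehat{\va_{i_t}},\ldots,\va_{i_m})\,\e_{i_t}\in\ker A,
\end{equation}
where the hat marks an omitted column. This vector is alternating in its indices, and it may have entries of both signs. Let $\W(A)$ be the convex hull of $\zero$ and all generators, so that $\W(A)=-\W(A)$. Let $\W^+(A)$ be the convex hull of $\zero$ and the nonnegative generators.

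For one equation, Sissokho~\cite{S2} proved that $\Hb(A)\subseteq\W^+(A)$, as conjectured by Henk--Weismantel~\cite{HW} and by Ho\c sten--Sturmfels. Henk, Kuhlmann and Weismantel~\cite{HKW} proposed two extensions to systems. Their strong conjecture asserts the same inclusion for all $m$. They proved it in the bimodular case, but Kuhlmann and Xu~\cite{KX} recently disproved it for $m=2$. Their weak conjecture, in the equivalent form noted in~\cite{KX}, reads as follows.

\begin{conj}[\cite{HKW}]\label{conj}
Every integer matrix $A$ of full row rank satisfies $\Hb(A)\subseteq\W(A)$.
\end{conj}

The case $m=2$ is singled out in~\cite{KX} as the natural next step. For general $m$, the conjecture was known only up to large factors. Carath\'eodory's theorem gives $\Hb(A)\subseteq(n-m)\W^+(A)$, and $A$ has $O(m^2\Delta)$ distinct columns~\cite{PGTM}. The Steinitz argument of~\cite{EW}, applied in the norm defined by a basis of largest determinant, gives $\Hb(A)\subseteq(2m+1)^m\W(A)$. Thus one factor is linear in $\Delta$ and the other is superexponential in $m$.

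Section~\ref{sec:main} states our two theorems. The first proves Conjecture~\ref{conj} for $m=2$, and the second proves it for all $m$ up to a factor polynomial in $m$ and $\log\Delta$. We do not settle the exact conjecture for $m\geq3$. Sections~\ref{sec:graver} and~\ref{sec:dav} apply the theorems to Graver bases, proximity and Davenport constants. The proofs are in Section~\ref{sec:proof}, and Section~\ref{sec:ex} works out an example.

\subsection{Main theorems}\label{sec:main}
For $m=2$, write $[\va,\vb]=\det(\va,\vb)$. Then~\eqref{eq:gen} becomes
\[\g_{i,j,k}=[\va_j,\va_k]\,\e_i+[\va_k,\va_i]\,\e_j+[\va_i,\va_j]\,\e_k.\]

\begin{theorem}\label{thm:two}
If $A\in\Z^{2\times n}$ has rank $2$, then every minimal solution of~\eqref{eq:sys} is a convex combination of $\zero$ and the generators $\g_{i,j,k}$.
\end{theorem}

\begin{rmk}
The theorem is sharp in two ways. First, $\W(A)$ cannot be replaced by $\W^+(A)$, by the counterexample in~\cite{KX}. Second, it cannot be replaced by a smaller dilate. For the columns $(1,0),(0,1),(-p,-q)$ with $p,q\geq1$, the minimal solution $(p,q,1)$ is an endpoint of the segment $\W(A)$.
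\end{rmk}

A {\em circuit} of $A$ is a nonzero integer kernel vector with coprime entries and inclusion-minimal support. By Cramer's rule, each circuit is a generator divided by a positive integer. A family of vectors is {\em dissociated} if it satisfies no nontrivial linear relation with coefficients in $\{0,\pm1\}$. Let $r(A)$ be the largest size of a dissociated family of columns of $A$.

\begin{theorem}\label{thm:all}
Let $A\in\Z^{m\times n}$ have rank $m$, and put $r=r(A)$. Every minimal solution of~\eqref{eq:sys} is a nonnegative combination of nonnegative circuits whose coefficients sum to at most $9r^5$. In particular,
\[\Hb(A)\subseteq 9r^5\,\W^+(A).\]
Moreover, $2^r\leq(r+1)^m\Delta$, so that $r=O\big(m\log(2m)+\log\Delta\big)$.
\end{theorem}

So the strong conjecture, although false, also holds up to this factor. This remains true when the generators are divided by the greatest common divisors of their entries.

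\subsection{Graver basis and proximity}\label{sec:graver}
The {\em Graver basis} $\Gr(A)$ is the union, over all orthants, of the Hilbert bases of the intersections of $\ker A$ with these orthants. Kuhlmann and Xu~\cite{KX} deduced from~\cite{S2} that its elements have entries of absolute value at most $\Delta$ when $m=2$. Their lifting argument now reaches three rows.

\begin{cor}\label{cor:graver}
Let $A\in\Z^{m\times n}$ have rank $m$, and let $\h\in\Gr(A)$.
\begin{enumerate}
\item[$(i)$] If $m=2$, then $\h\in\W(A)$.
\item[$(ii)$] If $m=3$, then $\|\h\|_\infty\leq\Delta$.
\item[$(iii)$] For every $m$, we have $\|\h\|_\infty\leq 9r(A)^5\Delta$.
\end{enumerate}
\end{cor}

The bound in $(ii)$ is attained by every $3\times4$ matrix with coprime maximal minors. The next corollary is a two-row counterpart of the one-row proximity theorem~\cite[Theorem~2]{KX}, without the factor $1-1/\Delta$ obtained there.

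\begin{cor}\label{cor:prox}
Let $A\in\Z^{2\times n}$ have rank $2$, let $\vb\in\Z^2$ and $\vc\in\R^n$, and suppose that $\max\{\vc\cdot\z:\,A\z=\vb,\ \z\in\Z_{\geq0}^n\}$ is attained. For every optimal vertex $\x^*$ of the linear relaxation, some optimal integer solution $\z^*$ satisfies $\z^*-\x^*\in\W(A)$.
\end{cor}

\subsection{Davenport constants}\label{sec:dav}
Let $X\subset\Z^m$ be finite and span $\R^m$. Its {\em Davenport constant} $\D(X)$ is the largest length of a minimal zero-sum sequence over $X$. Equivalently, it is the largest value of $\|\h\|_1$ for $\h\in\Hb(A)$, where the columns of $A$ are the elements of $X$. For an integer $R\geq1$, let $Q_m(R)=[-R,R]^m\cap\Z^m$, and let $B(R)$ be the set of points of $\Z^2$ of Euclidean norm at most $R$.

Girard and Plagne~\cite{GP1,GP2} proved that, for $R\geq2$ and as $R\to\infty$,
\begin{align*}
4R^2-q(R)&\leq\D(Q_2(R))\leq\tfrac{5\pi}2R^2+O(R),\\
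\big(\tfrac{3\sqrt3}2-o(1)\big)R^2&\leq\D(B(R))\leq\tfrac{5\pi}4R^2+O(R),
\end{align*}
where $q(R)=O(\log R)$ is the least prime not dividing $R$. They conjectured that the first lower bound is exact and that the second is asymptotically exact.

\begin{cor}\label{cor:plane}
If a finite set $X\subset\Z^2$ spans $\R^2$, then $\D(X)$ is at most twice the largest area of a triangle with vertices in $X$. Consequently,
\[\D(Q_2(R))=4R^2-O(\log R)\qquad\text{and}\qquad\D(B(R))\sim\tfrac{3\sqrt3}2R^2.\]
\end{cor}

This proves the conjectured asymptotics for discs. For squares, it gives the upper bound $4R^2$, which is within $q(R)$ of the conjectured value.

In high dimension, Kuhlmann, Oertel and Wengiel~\cite{KOW} proved the lower bounds
\begin{equation}\label{eq:kow}
\D(Q_m(R))\geq2^{-o(m)}R^mm^{m/2},\qquad \D(\{-1,1\}^m)\geq2^{-m-o(m)}m^{m/2},
\end{equation}
the first uniformly for $R$ bounded by a fixed power of $m$. Their upper bounds are larger by factors exponential in $m$. Theorem~\ref{thm:all} closes these gaps.

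\begin{cor}\label{cor:cube}
There is an absolute constant $K$ such that, for all $m,R\geq1$,
\begin{align*}
\D(Q_m(R))&\leq K\big(m\log(2mR)\big)^5R^m(m+1)^{(m+1)/2},\\
\D(\{-1,1\}^m)&\leq K\big(m\log(2m)\big)^5\,2^{-m}(m+1)^{(m+1)/2}.
\end{align*}
Hence both bounds in~\eqref{eq:kow} are sharp up to a factor $2^{o(m)}$.
\end{cor}

\section{Proof of the main results}\label{sec:proof}
Fix $\h\in\Hb(A)$. If $\h$ uses a zero column $\va_i$, then $\h=\e_i$. This is a circuit, and both theorems are clear. So we assume that $\h$ uses only nonzero columns.

As in~\cite{S2}, we pass to a binary solution. List each column $\va_i$ exactly $h_i$ times to obtain a matrix $V=(\vv_1,\ldots,\vv_N)$, and put $[N]=\{1,\ldots,N\}$. The minimality of $\h$ means that
\begin{equation}\label{eq:min}
\text{the only solutions of $V\vu=\zero$ in $\{0,1\}^N$ are $\zero$ and $\one$.}
\end{equation}
Let $\pi:\R^N\to\R^n$ add up the coordinates that belong to copies of the same column. Then $\pi(\one)=\h$. The map $\pi$ sends the generators of $V$, defined by~\eqref{eq:gen}, to generators of $A$. It also sends nonnegative circuits of $V$ to nonnegative circuits of $A$, since such a circuit cannot use two copies of one column.

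\subsection{Two equations}
The proof compares two random closed walks on $\Z$. They extend the greedy walk used for one equation in~\cite{La,DGS}. The resulting inequality~\eqref{eq:key} generalizes the product bound of~\cite{S1}, from which the one-equation theorem was rederived in~\cite{KX}.

Let $(x_i)_{i\in T}$ be a nonempty finite family of integers with sum zero. We define its {\em cells}. Each cell $C$ has a weight $\ld_C$, a vector $\gam_C\in\Z_{\geq0}^T$ and a length $L_C=\|\gam_C\|_1\geq1$.
\begin{itemize}
\item If all $x_i$ vanish, the cells are the elements $i\in T$, with $\ld_C=1$ and $\gam_C=\e_i$.
\item Otherwise, let $\mu$ be the sum of the positive $x_i$. The cells are the pairs $(k,l)$ with $x_k\geq0>x_l$, with $\ld_C=1/\mu$ and $\gam_C=|x_l|\e_k+x_k\e_l$.
\end{itemize}
In both cases,
\begin{equation}\label{eq:cells}
\sum_C\ld_C\gam_C=\sum_{i\in T}\e_i,\qquad\text{and}\qquad\sum_{i\in T}\gam_C(i)\,x_i=0\quad\text{for every cell $C$.}
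\end{equation}
A {\em walk} on $T$ is a cyclic ordering of $T$ together with integer {\em positions} $(s_i)_{i\in T}$ such that $s_i=s_{i^-}+x_i$, where $i^-$ is the predecessor of $i$.

\begin{lemma}\label{lem:walk}
There is a probability distribution on the walks on $T$ such that, for every $t\in\Z$, the expected number of $i\in T$ with $s_i=t$ equals
\[\sum_{C:\;0\leq t<L_C}\ld_C.\]
\end{lemma}

\begin{proof}
If all $x_i$ vanish, take any ordering and put all positions equal to $0$. Otherwise, let $\alpha_1,\ldots,\alpha_p$ be the nonnegative terms and $-\beta_1,\ldots,-\beta_q$ the negative terms. Extend both lists periodically to all integer indices. Define $F_k$ and $G_l$ by
\[F_0=G_0=0,\qquad F_k-F_{k-1}=\alpha_k,\qquad G_l-G_{l-1}=\beta_l.\]
Thus $F_{k+p}=F_k+\mu$ and $G_{l+q}=G_l+\mu$.

Choose $u$ uniformly from $\{0,\ldots,\mu-1\}$. Schedule the $k$th up-step at time $u+F_{k-1}$ and the $l$th down-step at time $G_l-\frac12$. Simultaneous up-steps are taken in the order of their indices. After each step, define the position to be $u+F_k-G_l$, where $k$ and $l$ index the most recent up-step and down-step. The schedule and the positions have period $\mu$ in time, and each period uses every element of $T$ once. So we obtain a walk on $T$.

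Fix $l\in\{1,\ldots,q\}$. At the $l$th down-step, the most recent up-step has the index $k$ determined by $F_{k-1}<G_l-u\leq F_k$. The new position is
\[t=F_k-(G_l-u)\in[0,\alpha_k).\]
As $u$ varies, $G_l-u$ runs through all residues modulo $\mu$. Hence each pair $(k\bmod p,\,t)$ with $0\leq t<\alpha_k$ occurs exactly once.

Now fix $k\in\{1,\ldots,p\}$. At the $k$th up-step, the most recent down-step has the index $l-1$ determined by $G_{l-1}\leq u+F_{k-1}<G_l$. The new position is
\[t=\alpha_k+(u+F_{k-1}-G_{l-1})\in[\alpha_k,\alpha_k+\beta_l).\]
As $u$ varies, each pair $(l\bmod q,\,t)$ with $\alpha_k\leq t<\alpha_k+\beta_l$ occurs exactly once.

Therefore, over the $\mu$ values of $u$, the cell $(k,l)$ accounts for exactly one visit to each integer in $[0,\alpha_k+\beta_l)$, and these are all the visits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Choose a linear form $\ell$ on $\R^2$ that vanishes on no $\vv_i$. Let $T^+$ and $T^-$ be the sets of indices on which it is positive and negative, respectively. Put
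\[\sg=\sum_{i\in T^+}\vv_i=-\sum_{i\in T^-}\vv_i,\]
so that $\ell(\sg)>0$. Multiplying $A$ on the left by an element of $SL_2(\Z)$ changes neither the solutions nor the generators. We may therefore assume that $\sg=(0,d)$ with $d\geq1$.

Write $\vv_i=(x_i,y_i)$ and $\y=(y_1,\ldots,y_N)$. Both families $(x_i)_{i\in T^+}$ and $(x_i)_{i\in T^-}$ have sum zero. Below, $C$ ranges over the cells of $T^+$ and $D$ over the cells of $T^-$, and their vectors are regarded as elements of $\R^N$.

\smallskip\noindent{\em Step 1: a counting inequality.} We claim that
\begin{equation}\label{eq:key}
\sum_{C,D}\ld_C\ld_D\min(L_C,L_D)\leq d.
\end{equation}
Take any walk on $T^+$ and any walk on $T^-$. Call $(i,j)\in T^+\times T^-$ a {\em meeting} if $s_i=s_j$. For two independent random walks from Lemma~\ref{lem:walk}, the expected number of meetings is the left side of~\eqref{eq:key}. So it suffices to show that there are never more than $d$ meetings.

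The $y_i$ sum to $\pm d$ on each of $T^+$ and $T^-$. Hence we can choose $Y_i\in\Z/d\Z$, for $i\in[N]$, with $Y_i=Y_{i^-}+y_i$. If there are more than $d$ meetings, then two distinct meetings $(i,j)$ and $(i',j')$ satisfy $Y_i-Y_j=Y_{i'}-Y_{j'}$.

Let $I$ be the arc of $T^+$ that starts just after $i$ and ends at $i'$; it is empty if $i=i'$. Let $J$ be the arc of $T^-$ that starts just after $j'$ and ends at $j$; it is empty if $j=j'$. Then $I\neq T^+$, $J\neq T^-$ and $I\cup J\neq\emptyset$. The vector $\sum_{k\in I\cup J}\vv_k$ has first coordinate
\[(s_{i'}-s_i)+(s_j-s_{j'})=0,\]
and its second coordinate is congruent to $(Y_{i'}-Y_i)+(Y_j-Y_{j'})=0$ modulo $d$. So this vector equals $t\sg$ for an integer $t$. On the other hand,
\[0\leq\sum_{k\in I}\ell(\vv_k)<\ell(\sg)\qquad\text{and}\qquad-\ell(\sg)<\sum_{k\in J}\ell(\vv_k)\leq0.\]
Hence $t=0$, which contradicts~\eqref{eq:min}. This proves~\eqref{eq:key}.

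\smallskip\noindent{\em Step 2: the convex combination.} Put
\[\w_{C,D}=(\y\cdot\gam_C)\,\gam_D-(\y\cdot\gam_D)\,\gam_C.\]
By~\eqref{eq:cells}, we have $\sum_C\ld_C\,\y\cdot\gam_C=d$ and $\sum_D\ld_D\,\y\cdot\gam_D=-d$. Therefore
\begin{equation}\label{eq:rep}
\one=\frac1d\sum_{C,D}\ld_C\ld_D\,\w_{C,D}.
\end{equation}
In view of~\eqref{eq:key}, it remains to prove that
\begin{equation}\label{eq:w}
\pi(\w_{C,D})\in\min(L_C,L_D)\,\W(A).
\end{equation}

Suppose that $C$ is a pair $(k,l)$. Then $\gam_C=-x_l\e_k+x_k\e_l$ and $[\vv_k,\vv_l]=\y\cdot\gam_C$. Expanding the determinants, we find that the generators of $V$ satisfy
\[\g_{k,l,j}=(\y\cdot\gam_C)\,\e_j-y_j\gam_C+x_j(y_k\e_l-y_l\e_k).\]
Multiply by $\gam_D(j)$ and sum over $j$. The last term cancels by~\eqref{eq:cells}, and we obtain
\begin{equation}\label{eq:sum}
\w_{C,D}=\sum_j\gam_D(j)\,\g_{k,l,j}.
\end{equation}
Thus $\pi(\w_{C,D})\in L_D\W(A)$. In the same way, if $D$ is a pair, then $\pi(\w_{C,D})\in L_C\W(A)$. A cell that is not a pair has length $1$, so~\eqref{eq:w} follows whenever at least one of the two cells is a pair.

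Finally, suppose that $C$ and $D$ are single indices $k$ and $j$. Then $x_k=x_j=0$ and $\w_{C,D}=y_k\e_j-y_j\e_k$. Since $A$ has rank $2$, one of its columns has a nonzero first coordinate $\xi$. The generator of $A$ formed from the columns $\vv_k$, $\vv_j$ and this column equals $\xi\,\pi(\w_{C,D})$. As $|\xi|\geq1$, we again obtain~\eqref{eq:w}.
\end{proof}

\begin{rmk}
A single equation becomes a system of rank $2$ when we add a new unknown and require it to be zero. All cells are then single indices, and the vectors $\w_{C,D}$ are the nonnegative generators of the equation. So~\eqref{eq:key} and~\eqref{eq:rep} recover the theorem of~\cite{S2}.
\end{rmk}

\subsection{Any number of equations}
We use the following consequence of Olson's theorem on zero-sums in $p$-groups.

\begin{lemma}[Paat--Weismantel--Weltge {\cite[Lemma~1]{PWW}}]\label{lem:pww}
Let $\w_1,\ldots,\w_k\in\Z^t$ with $t\geq1$, and let $\alpha_1,\ldots,\alpha_k\geq0$ satisfy $\sum_j\alpha_j\geq t$. Then there are $\beta_j\in[0,\alpha_j]$, not all zero, with $\sum_j\beta_j\w_j\in\Z^t$.
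\end{lemma}

In~\cite{KOW}, this lemma is applied to a factorization of $A$ through a totally unimodular matrix, which may have exponentially many rows. We factor instead through a matrix with at most $r$ rows. This matrix need not be unimodular, so we repair the rounding errors by the absorption method of extremal combinatorics.

Put $r=r(A)$ and $M=2(r^2+r+1)$. An {\em exchange} for a nonzero vector $\vv$ is a pair $(I,J)$ of disjoint subsets of $[N]$ such that
\[|I|+|J|\leq r\qquad\text{and}\qquad\sum_{i\in I}\vv_i-\sum_{j\in J}\vv_j=\vv.\]
Its {\em support} is the nonempty set $I\cup J$. We say that a set contains an exchange if it contains its support, and that exchanges are disjoint if their supports are. Vectors indexed by a subset of $[N]$ are extended by zeros.

\begin{lemma}\label{lem:abs}
Let $S\subseteq U\subseteq[N]$ with $1\leq|S|\leq r$, and let $E\in\{0,\pm1\}^{S\times U}$ satisfy $\vv_i=\sum_{s\in S}E_{s,i}\vv_s$ for all $i\in U$. Let $\z\in[0,1]^U$ satisfy $V\z=\zero$ and $E\z\in2\Z^S$. Then the set $F=\{i:\,z_i=1\}$ does not contain $M|S|$ pairwise disjoint exchanges consisting of $M$ exchanges for each $\vv_s$, $s\in S$.
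\end{lemma}

\begin{proof}
Suppose it does, and say that the exchanges for $\vv_s$ have {\em type} $s$. Note that $V\vu=\sum_s(E\vu)_s\vv_s$ for all $\vu\in\R^U$.

We describe vectors $\vu\in[0,1]^U$ by parameters in $[0,1]$. Each exchange $(I,J)$ has one parameter $\theta$, and $\vu$ equals $\theta$ on $I$ and $1-\theta$ on $J$. Each remaining coordinate of $\vu$ is a parameter of its own. Impose the following $2|S|$ linear equations: $E\vu=\frac12E\z$, and for each $s$ the parameters of type $s$ sum to $M/2$. The vector $\vu=\frac12\z$ satisfies them, with every $\theta$ equal to $\frac12$. So they cut out a nonempty polytope in the cube of parameters.

A vertex of this polytope has at most $2r$ fractional parameters. Round each of them to a nearest integer, and let $\vu\in\{0,1\}^U$ be the resulting vector. Put ${\bf k}=\frac12E\z-E\vu\in\Z^S$, and let $\nu_s$ count the exchanges of type $s$ with $\theta=1$. Each parameter controls at most $r$ coordinates, so
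\[|k_s|\leq r^2\qquad\text{and}\qquad|\nu_s-M/2|\leq r.\]
Hence $1\leq\nu_s+k_s\leq M-1$.

Changing a parameter of type $s$ from $0$ to $1$ adds $\vv_s$ to $V\vu$. Reset the parameters of the exchanges in any way such that, for each $s$, exactly $\nu_s+k_s$ of type $s$ equal $1$ and the others equal $0$. The new vector $\vu'\in\{0,1\}^U$ satisfies
\[V\vu'=\sum_s(E\vu+{\bf k})_s\,\vv_s=\tfrac12V\z=\zero.\]
There are at least $M\geq6$ such choices, and they give distinct vectors $\vu'$. This contradicts~\eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\vc\in\R^N$ satisfy $\vc\cdot\w\leq1$ for every nonnegative circuit $\w$ of $V$. We show that $\vc\cdot\one\leq9r^5$. By the separation theorem, $\one$ then lies in $9r^5$ times the convex hull of $\zero$ and these circuits. Applying $\pi$ gives the first assertion.

Call $\z\in[0,1]^N$ a {\em state} if $V\z=\zero$. Every state is a nonnegative combination of nonnegative circuits supported within its support. We start from the state $\one$ and repeat the following round until we reach $\zero$.

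Let $\z$ be the current state and $U$ its support. Choose a maximal set $S\subseteq U$ that indexes a dissociated family. Then $1\leq|S|\leq r$, and by maximality there is a matrix $E$ as in Lemma~\ref{lem:abs}.

\smallskip\noindent{\em $(a)$ Make $E\z$ even.} Write $\z=2\sum_j\alpha_j\w_j$, with $\alpha_j\geq0$ and nonnegative circuits $\w_j$ supported in $U$. The choices of $\beta_j\in[0,\alpha_j]$ with $\sum_j\beta_jE\w_j\in\Z^S$ form a nonempty compact set. Take one with $\sum_j\beta_j$ maximal. Lemma~\ref{lem:pww}, applied to the numbers $\alpha_j-\beta_j$, shows that $\sum_j(\alpha_j-\beta_j)<r$. So the state $\z'=2\sum_j\beta_j\w_j$ satisfies
\[E\z'\in2\Z^S\qquad\text{and}\qquad\vc\cdot\z'\geq\vc\cdot\z-2r.\]

\noindent{\em $(b)$ Pass to a vertex.} Let $\z''$ be a vertex of $\{\vu\in[0,1]^U:\,E\vu=E\z'\}$ that maximizes $\vc\cdot\vu$. Then $\z''$ is a state, $\vc\cdot\z''\geq\vc\cdot\z'$, and $\z''$ has at most $r$ fractional coordinates. Put $F=\{i:\,z''_i=1\}$.

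\smallskip\noindent{\em $(c)$ Find a pivot.} Choose a maximal family of pairwise disjoint exchanges in $F$, consisting of at most $M$ exchanges for each $\vv_s$, $s\in S$. Let $Z$ be the union of their supports, so that $|Z|\leq Mr^2$. By Lemma~\ref{lem:abs}, some $p\in S$ receives fewer than $M$ exchanges. By maximality, $F\setminus Z$ contains no exchange for $\vv_p$. We call $p$ the {\em pivot} of the round.

\smallskip\noindent{\em $(d)$ Delete.} Write $\z''$ as a nonnegative combination of nonnegative circuits. Delete every circuit that uses an index in $Z$ or a fractional coordinate of $\z''$. Circuits are integral and $z''_i\leq1$, so the circuits using any one index $i$ have coefficients summing to at most $1$. Thus the deletion lowers the value of $\vc$ by at most $Mr^2+r$. What remains is the next state, and it is supported in $F\setminus Z$.

\smallskip
Each round lowers the value of $\vc$ by at most $Mr^2+3r$. We claim that there are at most $r$ rounds. Otherwise, let $p_1,\ldots,p_{r+1}$ be the first $r+1$ pivots. The supports of the states are nested. So the support after round $t$ contains all later pivots, but it contains no exchange for $\vv_{p_t}$. It follows that the pivots are distinct and that no $\vv_{p_t}$ is a $\{0,\pm1\}$-combination of $\vv_{p_{t+1}},\ldots,\vv_{p_{r+1}}$. These $r+1$ columns are therefore dissociated, contrary to the definition of $r$. We conclude that
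\[\vc\cdot\one\leq r(Mr^2+3r)=2r^5+2r^4+2r^3+3r^2\leq9r^5.\]

Every nonnegative circuit of $A$ lies in $\W^+(A)$, which gives the stated inclusion. The bound on $r$ is a standard count; compare~\cite{ES}. Choose a basis $B$ of columns with $|\det B|=\Delta$. By Cramer's rule, all columns have coordinates in $[-1,1]$ with respect to $B$. In these coordinates, the $2^r$ distinct subset sums of $r$ dissociated columns lie in a half-open cube of side $r+1$. Such a cube contains exactly $(r+1)^m\Delta$ points of $\Z^m$.
\end{proof}

\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:graver}]
Changing the sign of a column preserves $\Delta$ and $r(A)$, and it reflects both $\Gr(A)$ and $\W(A)$ in the corresponding coordinate. So we may assume that $\h\in\Hb(A)$. Parts $(i)$ and $(iii)$ then follow from Theorems~\ref{thm:two} and~\ref{thm:all}, since the entries of a generator have absolute value at most $\Delta$.

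For $(ii)$, we follow the lifting in~\cite{KX}. Fix $j$ with $h_j>0$. If $\va_j=\zero$, then $h_j=1$. Otherwise, after a unimodular row operation, $\va_j=(\kappa,0,0)$ with $\kappa\geq1$. Delete column $j$, and let $\p$ be the first row and $A'$ the last two rows of what remains. The matrix $A'$ has rank $2$.

Write the vector $(h_i)_{i\neq j}$ as a sum $\vu_1+\cdots+\vu_t$ of elements of $\Hb(A')$. The product of $\p$ with a generator of $A'$ is zero or, up to sign, a $3\times3$ minor of $A$. So Theorem~\ref{thm:two} gives $|\p\cdot\vu_s|\leq\Delta$ for all $s$. Since $\h$ is minimal, the integers $\p\cdot\vu_s$ together with $h_j$ copies of $\kappa$ form a minimal zero-sum sequence. By Lambert's theorem~\cite{La}, the number of positive terms of such a sequence is at most the largest absolute value of a negative term. Hence $h_j\leq\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prox}]
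Take an optimal basis representing $\x^*$. Let $\z^*$ be an optimal integer solution whose nonbasic coordinates have the least sum. Round $\x^*$ to a nearest integer vector $\bar\x$, and put $\de=\x^*-\bar\x$. Only the two basic coordinates are rounded, so $\|\de\|_1\leq1$. Let $A'$ be the matrix $A$ with the additional integer column $A\de=\vb-A\bar\x$.

As in~\cite[Lemma~1]{KX}, the vector $(\z^*-\bar\x,-1)$ lies in $\Gr(A')$. Indeed, a decomposition within its orthant would have a nonzero summand $(\vu,0)$. The vector $\z^*-\vu$ lies coordinatewise between $\z^*$ and $\bar\x$, so it is feasible. It is optimal because the reduced costs are nonpositive, and it has a smaller nonbasic sum than $\z^*$. This is a contradiction.

By Corollary~\ref{cor:graver}$(i)$, we have $(\z^*-\bar\x,-1)\in\W(A')$. The linear map $(\vu,t)\mapsto\vu+t\de$ sends this vector to $\z^*-\x^*$. It fixes the generators that avoid the last column, and it sends $\g_{i,k,n+1}$ to $\sum_s\delta_s\,\g_{i,k,s}\in\W(A)$. So it maps $\W(A')$ into $\W(A)$.
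\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
The coordinate sum of $\g_{i,j,k}$ is twice the signed area of the triangle with vertices $\va_i,\va_j,\va_k$. So the first assertion follows from Theorem~\ref{thm:two}. A triangle in $[-R,R]^2$ has area at most $2R^2$, and a triangle in a disc of radius $R$ has area at most $\frac{3\sqrt3}4R^2$. The matching lower bounds are those of~\cite{GP1,GP2} quoted in Section~\ref{sec:dav}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Let the columns of $A$ be the points of $Q_m(R)$. Hadamard's inequality gives $\Delta\leq(R\sqrt m)^m$, so $r(A)=O(m\log(2mR))$. The coordinate sum of a generator is the determinant of its $m+1$ columns bordered by a row of ones. By Hadamard's inequality again, each nonnegative circuit has coordinate sum at most $R^m(m+1)^{(m+1)/2}$.

For $\{-1,1\}^m$, all $m\times m$ minors are divisible by $2^{m-1}$. So the same bound on circuits holds with $2^{1-m}$ in place of $R^m$. In both cases, Theorem~\ref{thm:all} finishes the proof.
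\end{proof}

\section{Computing the combination in Theorem~\ref{thm:two}: an example}\label{sec:ex}
The walks are needed only to prove~\eqref{eq:key}. To find the combination itself, we split the columns by a line, list the cells on each side, and substitute~\eqref{eq:sum} into~\eqref{eq:rep}. For each pair of cells, the generators are built on the longer cell.

\begin{expl}
Let
\[A=\begin{pmatrix}1&-1&0&-1&1&0\\0&4&1&-2&-1&-2\end{pmatrix},\qquad\h=(1,1,1,1,1,1).\]
The form $\ell(x,y)=x+2y$ gives $T^+=\{1,2,3\}$, $T^-=\{4,5,6\}$ and $\sg=(0,5)$. The nonempty proper subsets of $T^+$ have sums
\[(1,0),\ (-1,4),\ (0,1),\ (0,4),\ (1,1),\ (-1,5).\]
The negatives of the corresponding sums for $T^-$ are
\[(1,2),\ (-1,1),\ (0,2),\ (0,3),\ (1,4),\ (-1,3).\]
The two lists are disjoint, so $\h$ is minimal. Each side has two cells, of weight $1$ and of lengths $2$ and $1$. Table~\ref{tab} lists the four vectors $\w_{C,D}$.

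\begin{table}[ht]
\caption{The vectors $\w_{C,D}$ as sums of generators.}\label{tab}
\begin{tabular}{|c|c|c|c|l|}
\hline
$C$&$D$&$\min(L_C,L_D)$&$\w_{C,D}$&Generators\\ \hline\hline
$(1,2)$&$(5,4)$&$2$&$(3,3,0,4,4,0)$&$\g_{1,2,4}+\g_{1,2,5}$\\ \hline
$(1,2)$&$(6,4)$&$1$&$(2,2,0,0,0,4)$&$\g_{1,2,6}$\\ \hline
$(3,2)$&$(5,4)$&$1$&$(0,0,3,1,1,0)$&$\g_{4,5,3}$\\ \hline
$(3,2)$&$(6,4)$&$1$&$(0,0,2,0,0,1)$&$\g_{3,2,6}$\\ \hline
\end{tabular}
\end{table}

The third column sums to $d=5$, so~\eqref{eq:key} is an equality here. We obtain
\[\h=\tfrac15\big(\g_{1,2,4}+\g_{1,2,5}+\g_{1,2,6}+\g_{4,5,3}+\g_{3,2,6}\big).\]
The generator $\g_{1,2,5}=(-3,1,0,0,4,0)$ has a negative entry, which is offset by $\g_{1,2,4}=(6,2,0,4,0,0)$.
\end{expl}

\end{document}
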